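\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ov}{\overline}

\begin{document}

\title{Stability of monotone cellular automata\\ with intrinsic randomness is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Toom (1980) characterised the deterministic monotone cellular automata on $\Z^d$ whose all-one state withstands a small amount of noise, by a criterion that can be checked in finite time. Swart, Szab\'o and Toninelli have put forward the problem of doing the same for automata with intrinsic randomness, which choose a monotone update rule independently at every space-time point. We prove that no such criterion exists. Given a Turing machine, we construct two monotone local rules on $\{0,1\}^\Z$ such that every nontrivial random mixture of them is stable if the machine halts, and completely unstable if it does not. The same holds in continuous time. We also show that the critical noise of stable automata has no computable lower bound, and that survival from a finite set is undecidable. Our automata have effective edge speeds, and these determine their stability. The machine runs inside the interface between zeros and ones, and the two edge speeds cancel exactly unless it halts.
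\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Monotone cellular automata}

A map $\phi:\{0,1\}^{\Z^d}\to\{0,1\}$ is \emph{local}, with \emph{range} at most $R$, if $\phi(x)$ is determined by the restriction of $x$ to $[-R,R]^d$. It is \emph{monotone} if it is nondecreasing in each coordinate. Fix non-constant monotone local maps $\phi_1,\ldots,\phi_m$, a probability distribution $\mathbf r$ on $\{1,\ldots,m\}$, and $p\in[0,1]$. Write $\phi_0$ for the zero map. Let the variables $\mu(i,t)$, $(i,t)\in\Z^d\times\Z$, be independent, equal to $0$ with probability $p$ and to $k\geq1$ with probability $(1-p)\mathbf r(k)$. The automaton $\Phi^p$ evolves according to
\begin{equation}\label{evol}
X_t(i)=\phi_{\mu(i,t)}\big((X_{t-1}(i+j))_{j\in\Z^d}\big).
\end{equation}
Processes with different initial states are always built from the same variables $\mu(i,t)$, so that their order is preserved. We use the terminology of \cite{SST24,SST25}. Points with $\mu(i,t)=0$ are \emph{defective}. The unperturbed automaton $\Phi^0$ is \emph{deterministic} if it uses a single map, and has \emph{intrinsic randomness} otherwise.

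\subsection{Stability}

Let $\rho_t(p)$ be the probability that $X_t(0)=1$ when $X_0\equiv1$. This is nonincreasing in $t$ and in $p$. Set
\[
\ov\rho(p):=\lim_{t\to\infty}\rho_t(p),\qquad p_{\rm c}:=\sup\{p:\ov\rho(p)>0\}.
\]
One calls $\Phi^0$ \emph{stable} if $\ov\rho(p)\to1$ as $p\to0$, and \emph{completely unstable} if $p_{\rm c}=0$.

A single map $\phi$ is an \emph{eroder} if its deterministic automaton removes every finite set of zeros in finite time. A \emph{one-set} of $\phi$ is a finite set $A$ with $\phi(1_A)=1$. The following result is proved in \cite{Too80}.

\begin{theorem}[Toom's stability theorem]\label{T:Toom}
A deterministic automaton is stable if its map is an eroder, and completely unstable otherwise. The map is an eroder if and only if the convex hulls of its minimal one-sets have no point in common.
\end{theorem}

Thus, without intrinsic randomness, stability can be read off from the table of the rule. Finding the counterpart of this theorem in the presence of intrinsic randomness is the open problem that motivates the papers \cite{SST24,SST25} of Swart, Szab\'o and Toninelli, who obtain sufficient conditions from Peierls arguments. Other sufficient conditions, which apply in continuous time, have been obtained by renormalisation by Bramson and Gray \cite{BG91}, Gray \cite{Gra99}, and recently Chakraborty and Lee \cite{CL26}.

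\subsection{Undecidability}

Our main result says that no condition that can be checked in finite time is both necessary and sufficient. By ``$M$ halts'' we mean that the Turing machine $M$ halts when started on a blank tape.

\begin{theorem}[Stability is undecidable]\label{T:main}
Let $d\geq1$. There is an algorithm that assigns to each Turing machine $M$ two non-constant monotone local maps $\phi_1,\phi_2$ on $\{0,1\}^{\Z^d}$ with the following property. For every $0<r<1$, the automaton that applies $\phi_1$ and $\phi_2$ with probabilities $r$ and $1-r$ is
\begin{enumerate}
\item stable if $M$ halts,
\item completely unstable if $M$ does not halt.
\end{enumerate}
\end{theorem}

One dimension, two states and two maps suffice, and the amount of intrinsic randomness can be arbitrarily small. Taking for $M$ a machine that searches for a contradiction in ZFC, we get an explicit automaton that is completely unstable if and only if ZFC is consistent.

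Peierls arguments, where they apply, give explicit lower bounds on $p_{\rm c}$. In general there are no such bounds, even for automata that are known to be stable.

\begin{theorem}[No computable bound on the critical noise]\label{T:pc}
There is no computable function $\gamma:\N\to\N\setminus\{0\}$ such that $p_{\rm c}\geq1/\gamma(R)$ for every stable automaton on $\Z$ that applies two maps of range at most $R$ with probability $1/2$ each.
\end{theorem}

The basic question about the unperturbed evolution is undecidable as well.

\begin{theorem}[Survival is undecidable]\label{T:surv}
Consider the unperturbed automaton of Theorem~\ref{T:main} with $d=1$ and $0<r<1$. If $M$ halts, then a sufficiently long finite interval of ones survives forever with positive probability. If $M$ does not halt, then every finite set of ones dies out almost surely.
\end{theorem}

Exchanging the roles of $0$ and $1$ shows that it is also undecidable whether every finite set of zeros is almost surely eroded.

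\subsection{Effective edge speeds}

In \cite[Subsections~1.6 and~1.8]{SST25} it is proposed that stability should be governed by effective edge speeds of the unperturbed evolution. This is true for the automata that we construct.

Let $d=1$ and let $H_i:=1_{(-\infty,i)}$ $(i\in\Z)$ be the \emph{Heaviside configurations}. Start the unperturbed automaton in $H_0$ and set
\begin{equation}\label{tau}
\tau:=\inf\{t\geq1:X_t=H_i\mbox{ for some }i\}.
\end{equation}
If $\E[\tau]<\infty$, we define $A$ by $X_\tau=H_A$ and put $v_{10}:=\E[A]/\E[\tau]$. We define $v_{01}$ in the same way, with $1-H_i$ in place of $H_i$. If both return times have finite mean, we say that $\Phi^0$ has \emph{tight interfaces}, a notion that goes back to Cox and Durrett \cite{CD95}.

\begin{theorem}[Edge speed criterion]\label{T:edge}
Let $d=1$ and assume that $\Phi^0$ has tight interfaces. Then $\Phi^0$ is stable if $v_{10}>v_{01}$, and completely unstable otherwise.
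\end{theorem}

In the notation of \cite{SST25}, $v_{10}$ and $-v_{01}$ are the edge speeds for the polar function $z\mapsto(-z,z)$, and the condition says that their sum is positive. The proof of Theorem~\ref{T:edge} uses classical ideas from oriented percolation \cite{Dur84}. The new part of the paper is the construction of the maps $\phi_1$ and $\phi_2$.

\subsection{Continuous time}

Instead of (\ref{evol}), one can let each site apply $\phi_k$ at rate $\mathbf r(k)$ and $\phi_0$ at rate $p$, using independent Poisson clocks. This gives a translation invariant attractive spin system of finite range. The definitions above, including (\ref{tau}), make sense without change.

\begin{theorem}[Attractive spin systems]\label{T:cont}
Theorems \ref{T:main}, \ref{T:surv} and \ref{T:edge} also hold in continuous time.
\end{theorem}

\subsection{Discussion and open problems}

Undecidability results for noisy automata go back to Kurdyumov \cite{Kur78}. Toom \cite{Too00} proved that ergodicity is undecidable in continuous time, and Marsan and Sablik \cite{MS24} proved that stochastic stability of general cellular automata is undecidable. These results do not concern monotone rules, for which one might expect a simple answer. Indeed, in addition to Theorem~\ref{T:Toom}, G\'acs and T\"orm\"a \cite{GT22} have shown that stability is \emph{decidable} for deterministic monotone automata on $\Z$ with any number of totally ordered states.

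Theorem~\ref{T:main} does not say that edge speeds cannot be approximated. Under the assumptions of Theorem~\ref{T:edge}, $tv_{10}$ lies between the expected position of the leftmost zero of $X_t$ and one plus that of the rightmost one, so $v_{10}$ can be computed to any precision when $\mathbf r$ is rational. What cannot be decided is whether $v_{10}=v_{01}$. We leave the following questions open.
\begin{itemize}
\item Theorem~\ref{T:main} shows that instability cannot always be certified by a finite computation. Can stability always be so certified?
\item The range of our maps grows with $M$. Is there a fixed list of maps for which stability is undecidable as a function of a rational $\mathbf r$?
\item Is stability decidable for mixtures of a single map with the identity map? Our construction does not apply to these.
\end{itemize}

Section~\ref{S:constr} contains the construction and derives Theorem~\ref{T:main} from Theorem~\ref{T:edge}, Lemma~\ref{L:align} and Proposition~\ref{P:speeds}. Sections~\ref{S:faith}--\ref{S:rest} contain the remaining proofs. From now on $d=1$, and all intervals of sites are intervals of integers.

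\section{Computation in an interface}\label{S:constr}

\subsection{Proof idea of the main results}

Think of the zeros as particles. We first build an automaton in which the ones advance to the right and may leave some particles behind. By luck, these particles can form a tape, on which a computation of $M$ can take place. The ones clear the tape from the left faster than it is written, so the interface is tight.

The tape consists of cells, and a cell stores a letter by having a particle at a position reserved for that letter. To change the letter, one creates the new particle and then deletes the old one. This is a version of the standard dual-rail encoding. For finite asynchronous Boolean networks, a simulation of this kind is given in \cite{MRRS16}.

We need a halting computation to have positive probability, however small, and a false one to have probability exactly zero. Three things stand in the way. First, the rule is translation invariant, so a site does not know its place in a cell. Second, the half-line of particles ahead of the interface contains every pattern at once, so by monotonicity every creation is allowed next to it, and every deletion that lets the interface advance is also allowed behind it. Third, monotonicity forces us to admit cells with no letter or with several letters, and the latter can contain false information. We will show that, in spite of this, a cell with a \emph{single} letter and intact neighbours always tells the truth.

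We then compare two versions of the automaton. In both, a cell with several letters can produce an ``alarm'' particle, which can hold up the interface. In the second version, a cell that contains the halting letter can do so too. The two versions coincide if $M$ does not halt, and the second is strictly slower if it does. Finally, we exchange zeros and ones in the second version and glue the two together into one monotone automaton.

\subsection{A rewriting system}

Let $Q$ be a finite alphabet with a distinguished letter $f$ (``fresh''). A \emph{move} $(a,b,c)\to b'$ allows one to replace a letter $b$ by $b'$ when its left neighbour is $a$ and its right neighbour is $c$. Given a set of moves, a \emph{round} transforms a word $w\in Q^\Z$ by performing moves simultaneously at an arbitrary set of positions. A word is \emph{legal} if it can be obtained from the constant word $f$ in finitely many rounds.

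\begin{lemma}[Rewriting system]\label{L:rewrite}
From $M$ one can compute an alphabet $Q$, distinct letters $f,\star\in Q$, and a set of moves such that:
\begin{enumerate}
\item If $(a,b,c)\to b'$ is a move, then $b'\notin\{b,f\}$ and $(a,b',c)\to b$ is not a move.
\item If $M$ does not halt, then no legal word contains $\star$.
\item If $M$ halts, then a word containing $\star$ can be obtained from the constant word $f$ by finitely many moves, performed one at a time.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M$ moves its head in each step and never goes to the left of its initial square. Let $\Gamma$ be its tape alphabet, $\square$ the blank symbol, and $q_0$ the initial state. The alphabet $Q$ consists of $f$, $\star$, a wall $\#$, the elements of $\Gamma$, \emph{heads} $(q,a)$, and \emph{transits} $\langle q,a,\delta\rangle$. Here $q$ is a state, $a\in\Gamma$, and $\delta=\pm1$. A transit \emph{points at} its neighbour in the direction $\delta$. The moves are as follows.
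\begin{itemize}
\item $f$ may become $\#$ or $\square$. If its left neighbour is $\#$, it may also become $(q_0,\square)$.
\item A head $(q,a)$ with no adjacent transit may become $\star$ if $q$ is the halting state. For other $q$ it may become $\langle q',a',\delta\rangle$, where $(q,a)\mapsto(q',a',\delta)$ is the transition of $M$.
\item A letter $c\in\Gamma$ at which a transit $\langle q,a,\delta\rangle$ points may become $(q,c)$.
\item A transit $\langle q,a,\delta\rangle$ that points at a head may become $a$.
\end{itemize}
Property (i) is immediate. For (iii), write a wall, a head and enough blanks, and then follow the computation.

For (ii), call a maximal interval without $f$ and $\#$ a \emph{run}. We claim that in a legal word, each run either consists of blanks, or is preceded by a wall and carries an initial piece of the tape at some stage of the computation of $M$. In the latter case the piece includes all visited squares, and the run contains, apart from letters of $\Gamma$, a single head, a single transit, a transit pointing at a head, or a single $\star$. In such a run at most one move is possible, and it continues the computation. Walls never change, so a run that is joined to something on its left consists of blanks. A new computation starts only directly after a wall, and is followed in its run by blanks. Hence each round preserves the claim, and (ii) follows.
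\end{proof}

\subsection{Frames and cells}

Set $N:=|Q|+55$ and $B:=13(N+3+|Q|)$, so that $B/2=13(N-26)$. The \emph{frame} is the set
\[
K:=\{13j:0\leq j\leq N\}\cup\{27i:1\leq i\leq12\},
\]
whose largest element is $13N$. The remaining multiples of $13$ in $[0,B)$ are, from left to right, the \emph{alarm position} $e:=13(N+1)$, the \emph{guard position} $g:=13(N+2)$, and $|Q|$ \emph{letter positions} $\ell_b$ $(b\in Q)$. We let $\ell_f$ be the last of these. Put
\[
P:=\big(K\cup\{e,g\}\cup\{\ell_b:b\in Q\}\big)+B\Z,\qquad P_0:=\big(K\cup\{\ell_f\}\big)+B\Z,
\]
and $S(u):=K+\{u-B,u,u+B\}$ for $u\in\Z$.

\begin{lemma}[Properties of the frame]\label{L:frame}
\mbox{}
\begin{enumerate}
\item Any $13$ consecutive integers contain at most two elements of $P$.
\item If $K+u\subset P$, then $u\in B\Z$.
\item If $|u-u'|<B$, then $K+u$ intersects $S(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
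The set $P$ is the union of $13\Z$ and the sets $27i+B\Z$ $(1\leq i\leq12)$, where $27i+B\Z$ lies in the residue class $i$ modulo $13$. This gives (i). In (ii), the points $u$ and $u+13$ both lie in $P$, which forces $u\in13\Z$. Then $u+27\in P$ forces $u\in B\Z$.

The numbers $27i-13j$ with $0\leq i\leq12$ and $0\leq j\leq N$ include all of $[-13(N-26),0]$. By symmetry, $K-K\supset[-B/2,B/2]$. This interval contains $u'-u+kB$ for some $k\in\{-1,0,1\}$, which proves (iii).
\end{proof}

Let $Z\subset\Z$. We call the elements of $Z$ \emph{particles}. For any $u\in\Z$, the \emph{cell} $u$ is the interval $[u,u+B)$, its \emph{neighbours} are the cells $u\pm B$, and its \emph{content} is
\[
C(u):=\{b\in Q:u+\ell_b\in Z\}.
\]
We say that the cell $u$ is
\begin{itemize}
\item \emph{framed} if $K+u\subset Z$, and \emph{guarded} if $u+g\in Z$;
\item \emph{live} if it is framed, $C(u)\neq\emptyset$, and either it is guarded or $f\in C(u)$;
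\item \emph{active} if the five cells $u+kB$ with $|k|\leq2$ are live.
\end{itemize}
All these properties are increasing in $Z$.

\subsection{Creation and deletion of particles}

A site $j$ is \emph{creatable} if there is an active cell $u$ for which one of the following holds.
\begin{itemize}
\item[(C1)] $j=u+g$ and $f\in C(u)$.
\item[(C2)] $j=u+\ell_{b'}$, the cell $u$ is guarded, and there is a move $(a,b,c)\to b'$ with $a\in C(u-B)$, $b\in C(u)$ and $c\in C(u+B)$.
\item[(C3)] $j=u+e$ and $|C(u)|\geq2$.
\item[(C4)] $j=u+e$ and $\star\in C(u)$.
\end{itemize}
A site $j$ is \emph{deletable} if one of the following holds.
\begin{itemize}
\item[(D1)] $Z\cap[j-4B,j)$ is contained in a translate of $P_0$.
\item[(D2)] There are a cell $u$ and a move $(a,b,c)\to b'$ with $j=u+\ell_b$,
\[
Z\cap[j-B,j+B]\subset P+u,\quad C(u-B)\subset\{a\},\quad C(u)\subset\{b,b'\},\quad C(u+B)\subset\{c\}.
\]
\item[(D3)] $Z\cap S(u)=\emptyset$ for some cell $u$ that contains $j$.
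\end{itemize}
In (C1)--(C4) and (D2) we call $u$ the \emph{witness}. Conditions (C1)--(C4) are increasing in $Z$ and (D1)--(D3) are decreasing. Rule (D1) both writes the tape and clears it. Rule (D3) is needed only for the gluing.

\begin{lemma}[Deletion in a framed cell]\label{L:protect}
Assume that the cell $u$ is framed.
\begin{enumerate}
\item At sites of the cell $u$, {\rm(D3)} fails, and {\rm(D2)} can hold only with witness $u$.
\item If $u+y\in Z$ for some $y\in\{e,g\}\cup\{\ell_b:b\neq f\}$, then {\rm(D1)} fails at all sites of $(u+y,u+4B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about (D3) is Lemma~\ref{L:frame}~(iii). By Lemma~\ref{L:frame}~(ii), the only translates of $P$ and $P_0$ that contain $K+u$ are $P+u$ and $P_0+u$. This gives the statement about (D2), and also (ii), since $y\notin P_0$.
\end{proof}

We define increasing local $\{0,1\}$-valued functions of $Z$ as follows.
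\begin{itemize}
\item $\pi_1(Z)=1$ if and only if the site $0$ satisfies one of (C1)--(C3), or $0\in Z$ and $0$ does not satisfy (D3).
\item $\pi'_1$ is defined in the same way, with (C1)--(C4) in place of (C1)--(C3).
\item $\pi_2(Z)=\pi'_2(Z)=1$ if and only if $0\in Z$ and $0$ is not deletable.
\end{itemize}
Write $Z(x)$ and $O(x)$ for the sets of zeros and ones of $x\in\{0,1\}^\Z$. Then
\[
\psi_k(x):=1-\pi_k(Z(x))\quad\mbox{and}\quad\psi'_k(x):=1-\pi'_k(Z(x))\qquad(k=1,2)
\]
are non-constant monotone local maps with $\psi'_k\leq\psi_k$. Fix $0<r<1$. Let $\Psi$ be the unperturbed automaton that applies $\psi_1$ and $\psi_2$ with probabilities $r$ and $1-r$, and define $\Psi'$ likewise. We run both with the same variables $\mu(i,t)$, and we describe their states by their sets of zeros.

A creatable site lies in a framed cell, so it does not satisfy (D3). Therefore the first map creates a particle where this is allowed and removes one exactly when (D3) holds. The second map creates nothing and removes every deletable particle to which it is applied.

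A subset of $\Z$ is \emph{aligned} if its intersection with each interval of $3B$ sites is contained in a translate of $P$. A \emph{front} is a pair $(Z,F)$, where $Z\subset\Z$ is bounded from below and $F\in\Z$, such that $(F,\infty)\subset Z$ and $Z\cap(-\infty,F]$ is aligned. A \emph{step} from a front $(Z,F)$ consists in choosing any set $G$ of creatable sites outside $Z$ and any set $D$ of deletable sites in $Z$, and setting
\[
Z^+:=(Z\cup G)\setminus D,\qquad F^+:=\sup(\{F\}\cup D).
\]
The configuration $H_0$ corresponds to the \emph{initial front} $([0,\infty),-1)$. By the next lemma, both $\Psi$ and $\Psi'$ evolve from there by a sequence of steps.

\begin{lemma}[Alignment]\label{L:align}
For each step from a front $(Z,F)$, the following statements hold.
\begin{enumerate}
\item No site $j>F$ satisfies {\rm(D2)} or {\rm(D3)}, and no site $j>F+3$ is deletable.
\item $(Z^+,F^+)$ is a front.
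\item If the cell $u$ is framed in $Z^+$ and $u+13N\leq F^+$, then each site of $G$ in this cell has $u$ as its only witness.
\end{enumerate}
\end{lemma}

\begin{proposition}[Two speeds]\label{P:speeds}
For both $\Psi$ and $\Psi'$, started in $H_0$, the return time (\ref{tau}) has finite mean. Let $v$ and $v'$ be the corresponding values of $v_{10}$. If $M$ does not halt, then the two processes coincide at all times, so $v=v'$. If $M$ halts, then $v>v'$.
\end{proposition}

Lemma~\ref{L:align} is proved in Subsection~\ref{S:align}, and Proposition~\ref{P:speeds} in Subsection~\ref{S:two}.

\subsection{Gluing the two interfaces}

Let $s(x)$ be the value that has the majority among $x(-7),\ldots,x(-3)$. The maps of Theorem~\ref{T:main} are
\begin{equation}\label{glue}
\phi_k(x):=\pi'_k(O(x))\vee\big(s(x)\wedge\psi_k(x)\big)\qquad(k=1,2).
\end{equation}
They are local, monotone and non-constant, and their tables can be computed from $M$.

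\begin{lemma}[Gluing]\label{L:glue}
If $(Z(x),F)$ is a front for some $F$, then $\phi_k(x)=\psi_k(x)$ and $\phi_k(1-x)=1-\psi'_k(x)$.
\end{lemma}

\begin{proof}
We first show that $\pi'_k(Z)=\pi'_k(\tilde Z)=1$ implies $Z\cap\tilde Z\neq\emptyset$. This is clear if both sets contain $0$. Otherwise $k=1$ and $0$ is creatable for one of them, say $Z$, with some witness $u$. Then $S(u)\subset Z$. Since $\pi'_1(\tilde Z)=1$, condition (D3) fails at $0$ for $\tilde Z$, so $\tilde Z$ intersects $S(u)$.

Now let $Z:=Z(x)$. If $\pi_k(Z)=0$ or $\pi'_k(Z)=0$, then $0$ is vacant or deletable, so $-3\leq F$ by Lemma~\ref{L:align}~(i). By Lemma~\ref{L:frame}~(i) there are then at most two particles in $[-7,-3]$, so $s(x)=1$ and $s(1-x)=0$.

Consequently, if $\pi_k(Z)=0$, then $\phi_k(x)=1$. If $\pi_k(Z)=1$, then $\pi'_k(Z)=1$, so $\pi'_k(O(x))=0$ by the first paragraph, and $\phi_k(x)=0$. This proves the first identity. For the second, note that $O(1-x)=Z$. If $\pi'_k(Z)=1$, then $\phi_k(1-x)=1$. If $\pi'_k(Z)=0$, then $s(1-x)=0$, and hence $\phi_k(1-x)=0$.
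\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:align} and~\ref{L:glue}, the automaton defined by (\ref{glue}) evolves from $H_0$ as $\Psi$ does. From $1-H_0$ it evolves as the complement of $\Psi'$ started in $H_0$. By Proposition~\ref{P:speeds} it has tight interfaces, with $v_{10}=v$ and $v_{01}=v'$, and Theorem~\ref{T:edge} gives the claim for $d=1$. For $d>1$, let the same maps act in the first coordinate direction. Then the lines in this direction evolve independently and $\ov\rho$ is unchanged.
\end{proof}

\section{Faithfulness of the simulation}\label{S:faith}

\subsection{Alignment}\label{S:align}

\begin{proof}[Proof of Lemma~\ref{L:align}]
No translate of $P$ contains three consecutive integers. This rules out (D2) for $j>F$ and (D1) for $j>F+3$. If the cell $u$ contains a site $j>F$, then $u+B\in Z\cap S(u)$, which rules out (D3). This proves (i), and in particular $F^+\leq F+3$.

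Put
\[
Y_0:=Z\cap\big(-\infty,F\vee(F^+-1)\big]\quad\mbox{and}\quad Y:=Y_0\cup G.
\]
If $F^+>F$, then $F^+\in D$. So in all cases $Z^+\cap(-\infty,F^+]\subset Y$. We show that $Y$ is aligned.

The set $Y_0$ is aligned. Indeed, only intervals of $3B$ sites that meet $(F,F^+)$ need attention. Their intersection with $Y_0$ lies in $Z\cap[F^+-4B,F^+)$, and (D1) holds at $F^+$ by (i).

Next, let $J$ be an interval of $3B$ sites. Since $Y\subset(-\infty,F^+]$, we may assume that $J\subset(-\infty,F^+]$. Choose a translate $\tilde P$ of $P$ that contains $Y_0\cap J$. If $j\in G\cap J$ has witness $u'$, then $J$ contains one of the cells $u'\pm B$ entirely. This cell is framed in $Z$, and its frame ends before $F^+-3\leq F$, so the frame is contained in $Y_0\cap J$. By Lemma~\ref{L:frame}~(ii), $\tilde P=P+u'$, and this set contains $j$. Hence $Y\cap J\subset\tilde P$. As creatable sites lie to the right of $\min Z$, the set $Z^+$ is bounded from below, and (ii) follows.

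For (iii), let $j\in G$ lie in the cell $u$ and have witness $u'$. Then $K+u\subset Y$ by assumption. Also $K+u'-B\subset Y$, because this set consists of particles to the left of $j\leq F$. Both sets lie in $(j-2B,j+B)$, and hence in one translate of $P$. By Lemma~\ref{L:frame}~(ii), $u-u'\in B\Z$. Since both cells contain $j$, we get $u=u'$.
\end{proof}

\subsection{Dead, suspect and sound cells}

Given a front $(Z,F)$, call the cell $u$ \emph{pending} if $u+13N>F$. The letter positions of a pending cell lie beyond $F+3$, so its content is all of $Q$, both before and after the next step. A cell that has ceased to be pending never becomes pending again. We divide the cells into three classes. A cell is
\begin{itemize}
\item \emph{dead} if it is neither pending nor live;
\item \emph{suspect} if it is not dead, one of its neighbours is dead, and its other neighbour is dead or contains at most one letter;
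\item \emph{sound} if it is neither dead nor suspect.
\end{itemize}
Cells that are not dead have nonempty content. The reason for the second class is that an empty neighbour passes every test in (D2), so a cell next to it can end up with a wrong letter. Since creation requires five live cells, such an error cannot spread.

\begin{lemma}[Damage is permanent]\label{L:perm}
A dead cell is still dead after a step. A suspect cell is suspect or dead after a step.
\end{lemma}

\begin{proof}
Suppose that $u$ is dead before the step and live after it. By Lemma~\ref{L:align}~(iii), any particle created in this cell has witness $u$. But $u$ was not active, so no particle was created in it. Since being live is an increasing property of the particles in the cell, $u$ was live before the step, a contradiction.

Let $u$ be suspect. By symmetry, assume that $u+B$ is dead and that $u-B$ is dead or contains at most one letter. Then $u+B$ stays dead, and $u-B$ is not pending. Suppose that $u-B$ is not dead after the step. Then it is live after the step, and it contained at most one letter before. It was not active, because $u+B$ was dead. By Lemma~\ref{L:align}~(iii) no particle was created in it, so it still contains at most one letter. In either case $u$ is not sound after the step.
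\end{proof}

\begin{proposition}[Sound cells are truthful]\label{P:truth}
Let $(Z,F)$ be obtained from the initial front by finitely many steps, and let $\alpha\in\Z$. Then there is a legal word $w$, which we index by $\alpha+B\Z$, such that for each sound cell $u\in\alpha+B\Z$,
\begin{equation}\label{select}
w(u)\in C(u),\qquad\mbox{and}\qquad w(u)=f\ \mbox{ if }f\in C(u).
\end{equation}
\end{proposition}

\begin{proof}
In the initial front all sound cells are pending, so the constant word $f$ will do. Assume that $w$ satisfies (\ref{select}) for $(Z,F)$, make a step, and write $C^+$ for the contents in $Z^+$. We define a word $w^+$ that satisfies (\ref{select}) for $(Z^+,F^+)$ and arises from $w$ in one round.

If $u$ is not sound after the step, we put $w^+(u):=w(u)$. Now let $u$ be sound after the step. By Lemma~\ref{L:perm} it was sound before. If it was pending, then $C^+(u)=Q$ and we keep $w^+(u):=w(u)=f$. So assume that it was not pending. Then it is live both before and after the step, and by Lemma~\ref{L:align}~(iii) every particle created in it has witness $u$. In particular, the letter $f$ is not created, by Lemma~\ref{L:rewrite}~(i), and no letter is created unless $u$ was guarded and active.

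Put $b:=w(u)$ and $j:=u+\ell_b$. If $j$ is not deleted, then $w^+(u):=b$ satisfies (\ref{select}). Assume from now on that $j$ is deleted. Unless stated otherwise, properties of cells refer to $(Z,F)$.

\smallskip\noindent\emph{The deletion is by {\rm(D2)}.}
Suppose that (D1) holds at $j$. By Lemma~\ref{L:protect}~(ii), $u$ is not guarded. As $u$ is live, $f\in C(u)$, so $b=f$ by (\ref{select}). Since $\ell_f$ is the last letter position, the same lemma gives $C(u)=\{f\}$. No letter is created, so $C^+(u)=\emptyset$, which is impossible. By Lemma~\ref{L:protect}~(i) there is therefore a move $(a,b,c)\to b'$ with
\[
C(u-B)\subset\{a\},\qquad C(u)\subset\{b,b'\},\qquad C(u+B)\subset\{c\}.
\]

\smallskip\noindent\emph{Both neighbours are sound.}
Each of them contains at most one letter and $u$ is not suspect, so neither is dead. Thus $C(u-B)=\{a\}$ and $C(u+B)=\{c\}$. Suppose that $u+B$ is suspect. Since $u$ is not dead, this means that $u+2B$ is dead and $C(u)=\{b\}$. Then $u$ is not active, so again $C^+(u)=\emptyset$, which is impossible. The same argument applies to $u-B$. By (\ref{select}) we conclude that $w(u-B)=a$ and $w(u+B)=c$.

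\smallskip\noindent\emph{Choice of the new letter.}
If $b'\in C^+(u)$, put $w^+(u):=b'$. Otherwise pick any $b''\in C^+(u)$. This letter is neither $b$ nor $b'$, so it was created by (C2), and $u$ is guarded. We claim that $b'\notin C(u)$. If not, then its particle was deleted in this step. By Lemma~\ref{L:protect} this can only have happened by (D2) with witness $u$. Since $C(u)=\{b,b'\}$, the move in question would be $(a,b',c)\to b$, contrary to Lemma~\ref{L:rewrite}~(i). Hence $C(u)=\{b\}$, and (C2) shows that $(a,b,c)\to b''$ is a move. Put $w^+(u):=b''$.

In both cases $w^+(u)\in C^+(u)$. Moreover $f\notin C^+(u)$, because $f$ is not created, and if $f\in C(u)$, then $f=b$ is deleted. So (\ref{select}) holds. Every change that we made is a move that is possible in the word $w$, so $w^+$ is legal.
\end{proof}

\section{Evaluation of the edge speeds}

\subsection{Renewal structure}

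The following lemma will be used twice, once for the effect of the noise and once for the effect of (C4). Throughout this section, $R$ bounds the ranges of the maps under consideration.

\begin{lemma}[Slowing down]\label{L:slow}
Let $X$ and $\tilde X$ be started in $H_0$ and driven by an i.i.d.\ field of pairs of monotone local maps. Assume that at each space-time point, the map used by $X$ is non-constant and at least as large as the map used by $\tilde X$. Define $\tau$ and $A$ in terms of $X$, assume that $\E[\tau]<\infty$, and set
\[
v:=\E[A]/\E[\tau],\qquad q:=\P[\tilde X_\tau(A-1)=0].
\]
Then almost surely, as $t\to\infty$:
\begin{enumerate}
\item the leftmost zero and the rightmost one of $X_t$ are at $vt+o(t)$,
\item the rightmost one of $\tilde X_t$ is at most $(v-q/\E[\tau])t+o(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Successive returns to a Heaviside configuration cut $X$ into cycles that are i.i.d.\ up to translation. During a cycle of length $\tau$, both positions in (i) stay within distance $R\tau+1$ of the starting point of the cycle. Since $\E[\tau]<\infty$, the $n$-th cycle has length $o(n)$, and (i) follows from the strong law of large numbers.

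For (ii), define a process $Y$ cycle by cycle, starting from $H_0$. During a cycle, $Y$ uses the maps of $X$, and we run alongside it a process $\tilde Y$ that starts the cycle in the same state and uses the maps of $\tilde X$. If the cycle ends with $Y=H_i$ and $\tilde Y(i-1)=0$, then we replace $Y$ by $H_{i-1}$. By monotonicity and induction, $\tilde X\leq\tilde Y\leq Y$ at all times. The cycles of $Y$ are i.i.d., with mean length $\E[\tau]$ and mean displacement $\E[A]-q$. The argument for (i) now gives (ii).
\end{proof}

By reflection, part~(i) also applies to the process started in $1-H_0$.

\subsection{The edge speed criterion}

\begin{proof}[Proof of Theorem~\ref{T:edge}]
\emph{Stability.} Assume that $v_{10}>v_{01}$. Fix an integer $\kappa\geq3/(v_{10}-v_{01})$ and put $c:=2+\kappa(|v_{10}|\vee|v_{01}|)$. For large $n$, set
\[
I:=[-n,n],\qquad T:=\kappa n,\qquad a:=\lfloor v_{01}T\rfloor+n.
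\]
Let $Y$ and $Y'$ be the unperturbed processes started in $1_{(-\infty,n]}$ and $1_{[-n,\infty)}$. By Lemma~\ref{L:slow}~(i), with probability tending to one as $n\to\infty$, we have for all $t\leq T$
\[
\begin{array}{ll}
Y_t=1\mbox{ on }(-\infty,v_{10}t+n/2],\qquad&Y_t=0\mbox{ on }[v_{10}t+2n,\infty),\\[3pt]
Y'_t=1\mbox{ on }[v_{01}t-n/2,\infty),&Y'_t=0\mbox{ on }(-\infty,v_{01}t-2n].
\end{array}
\]
On this event, on each interval $[i-R,i+R]$ at least one of $Y_t$ and $Y'_t$ is identically one. By induction, the process started in $1_I$ then equals $Y\wedge Y'$ up to time $T$. So it vanishes outside $[-cn,cn]$ up to time $T$, and at time $T$ it equals one on $[a-n,a+2n]$.

For $(k,l)\in\Z^2$, put $I_{k,l}:=I+kn+la$. Consider the perturbed process started at time $lT$ in $1_{I_{k,l}}$. Call $(k,l)$ \emph{open} if its ones stay within distance $cn$ of the centre of $I_{k,l}$ up to time $(l+1)T$, and at that time cover $I_{k,l+1}\cup I_{k+1,l+1}$. This event depends only on the maps applied during this time interval within distance $cn+R$ of the centre. The open sites therefore form a finitely dependent field, with a range of dependence that does not grow with $n$. Their density is as close to one as we wish if we first choose $n$ large and then $p$ small.

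By \cite{LSS97}, a field with a fixed range of dependence and density close enough to one dominates a product measure of any prescribed density below one. For oriented site percolation on $\Z^2$, the percolation probability tends to one with the density \cite{Dur84}. Hence, with probability as close to one as we wish, there are arbitrarily long open paths with increments $(0,1)$ and $(1,1)$ that end at $(0,-1)$. On this event, for every $l\geq1$, the process started from all ones at time $-lT$ has a one at the origin at time $0$. This proves that $\ov\rho(p)\to1$ as $p\to0$.

\smallskip\noindent\emph{Instability.} Assume that $v_{10}\leq v_{01}$ and fix $p>0$. Couple $\Phi^p$ to $\Phi^0$ by declaring points defective independently of the unperturbed maps. Lemma~\ref{L:slow} applies with $q\geq p$. Choose
\[
v_{10}-q/\E[\tau]<\lambda_1<\lambda_2<v_{01},
\]
and let $Y$ and $Y'$ now be the perturbed processes started in $1_{(-\infty,-n)}$ and $1_{(n,\infty)}$. We apply Lemma~\ref{L:slow}~(ii) to $Y$, and Lemma~\ref{L:slow}~(i) to the unperturbed process that dominates $Y'$. Given $\varepsilon>0$, this yields an $n$ such that with probability at least $1-\varepsilon$, for all $t\geq0$,
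\[
Y_t=0\mbox{ on }[\lambda_1t-R,\infty)\quad\mbox{and}\quad Y'_t=0\mbox{ on }(-\infty,\lambda_2t+R].
\]
On this event, on each interval $[i-R,i+R]$ one of $Y_t$ and $Y'_t$ vanishes. So the process started in $1-1_{[-n,n]}$ equals $Y\vee Y'$, and it vanishes on $[\lambda_1t,\lambda_2t]$ at each time $t$.

Now start from all ones. With probability tending to one as $t\to\infty$, there is an $i\in[-\lambda_2t,-\lambda_1t]$ such that defective points make $X_1$ vanish on $[i-n,i+n]$. By the Markov property and monotonicity, $\limsup_t\rho_{t+1}(p)\leq\varepsilon$. Hence $\ov\rho(p)=0$.
\end{proof}

\subsection{The two speeds}\label{S:two}

\begin{proof}[Proof of Proposition~\ref{P:speeds}]
\emph{Finite mean return time.} For either automaton, the front is a Markov chain. Let $z_1<z_2<z_3$ be the three leftmost particles and set
\[
V:=(F+1-z_1)+(F+2-z_2)\geq0.
\]
A creatable site has a whole frame to its left, so it lies to the right of $z_3$. Hence $z_1+z_2$ never decreases, and it increases by at least $z_3-z_1$ if $z_1$ is deleted. Since $z_1$ satisfies (D1), this happens with probability at least $1-r$. By Lemma~\ref{L:align}~(i), $F$ can increase by $i$ only if $i\leq3$ and the site $F+i$ applies the second map. So the expected increase of $F$ is at most $6(1-r)$. If $z_3-z_1\geq13$, then the expected change of $V$ is therefore at most
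\begin{equation}\label{drift}
12(1-r)-13(1-r)=-(1-r).
\end{equation}

If $z_3-z_1<13$, then $z_3>F$ by Lemma~\ref{L:frame}~(i). Up to translation there are only finitely many such fronts. Each has at most two particles in $(-\infty,F]$, these satisfy (D1), and no vacant site is creatable. With positive probability the next step deletes these particles and nothing else, which produces a Heaviside configuration. Since $V$ increases by at most $6$ in a step, Foster's criterion gives $\E[\tau]<\infty$.

\smallskip\noindent\emph{Machines that do not halt.} Suppose that the two processes agree at some time and disagree at the next. Then some site satisfies (C4) but not (C3), so there is an active cell $u$ with $C(u)=\{\star\}$. Active cells are sound. By Proposition~\ref{P:truth} some legal word contains $\star$, so $M$ halts by Lemma~\ref{L:rewrite}~(ii).

\smallskip\noindent\emph{Machines that halt.} We apply Lemma~\ref{L:slow} to $\Psi$ and $\Psi'$. It suffices to show that $q>0$. Choose $n$ so large that the moves of Lemma~\ref{L:rewrite}~(iii) can be carried out at positions in $[2,n-2]$. We describe a history of the two particle sets $Z$ and $Z'$. It has finite length and only the maps applied in $[0,nB+3]$ matter, so it has positive probability.

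In stages 1--4 we change one site at a time, and keep all others fixed by applying the first map at particles and the second map at vacant sites. This is possible because all cells $kB$ with $k\geq0$ remain framed, so that no particle satisfies (D3).
\begin{itemize}
\item[1.] Delete the sites of $[0,nB)\setminus P_0$ from left to right, using (D1). The cells $kB$ with $0\leq k<n$ now have content $\{f\}$, and all cells $kB$ with $k\geq2$ are active.
\item[2.] Create the guards of the cells $kB$ with $2\leq k<n$, using (C1).
\item[3.] Carry out the moves, each time creating the new letter by (C2) and then deleting the old one by (D2). At the end, $C(u)=\{\star\}$ for some $u=kB$ with $2\leq k\leq n-2$.
\item[4.] Apply the first map at $u+e$. This creates a particle in $Z'$, by (C4). It does not create one in $Z$, since by Lemma~\ref{L:align}~(iii) the only possible witness is $u$.
\item[5.] Repeatedly apply the first map on $(K+u)\cup\{u+e\}\cup(nB,\infty)$ and the second map everywhere else. Nothing is created in $Z$. In each step, the leftmost particle of $Z$ outside $K+u$ is deleted by (D1), as long as it is at most $nB$. Stop when $Z=(K+u)\cup(nB,\infty)$.
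\item[6.] Apply the second map on $(-\infty,nB)$ and the first map on $[nB,\infty)$. This deletes $K+u$ from $Z$. The site $nB$ is not creatable, since it does not have two frames to its left. So $Z=(nB,\infty)$.
\end{itemize}
We claim that during stage~5 the set $Z'$ keeps the alarm particle $u+e$, the frames and guards of the cells $u,u+B,\ldots,(n-1)B$, and all of $[nB,\infty)$. By Lemma~\ref{L:protect}~(i), none of these sites satisfies (D3), and those that apply the second map do not satisfy (D2), as they are not letter positions. By Lemma~\ref{L:protect}~(ii) they do not satisfy (D1) either. Indeed, the alarm protects the guard of the cell $u$, and the guard of each cell protects all sites of the next cell.

Thus $nB\in Z'$ after stage~5, and hence also after stage~6. For $\Psi$, the end of stage~6 is the first return to a Heaviside configuration, with $A=nB+1$. This shows that $q>0$, so $v'<v$.
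\end{proof}

\section{Critical noise, survival, and continuous time}\label{S:rest}

\subsection{The critical noise}

We use the following theorem of Hartarsky \cite[Thm~2.1]{Har22}: for any automaton of the form (\ref{evol}) and any $p>p_{\rm c}$, the density $\rho_t(p)$ decays exponentially in $t$.

\begin{proof}[Proof of Theorem~\ref{T:pc}]
If $X_{s+t}(0)=1$, then $X_s$ has a one in $[-Rt,Rt]$, and the process restarted from all ones at time $s$ has a one at the origin at time $s+t$. These two events are independent, so
\[
\rho_{s+t}(p)\leq(2Rt+1)\rho_s(p)\rho_t(p).
\]
It follows that $\ov\rho(p)=0$ as soon as
\begin{equation}\label{cert}
(2Rt+1)\rho_t(p)<1\quad\mbox{for some }t.
\end{equation}

Suppose that $\gamma$ exists. Given $M$, take the maps of Theorem~\ref{T:main}, a bound $R$ on their ranges, $r=1/2$, and $p:=1/(2\gamma(R))$. If $M$ halts, then $p<p_{\rm c}$, so (\ref{cert}) fails. If $M$ does not halt, then $p>p_{\rm c}=0$, so (\ref{cert}) holds by Hartarsky's theorem. The rational numbers $\rho_t(p)$ can be computed exactly. Running $M$ in parallel with a search for $t$ as in (\ref{cert}) would thus solve the halting problem.
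\end{proof}

\subsection{Survival}

\begin{proof}[Proof of Theorem~\ref{T:surv}]
If $M$ halts, choose $v_{01}<\lambda<v_{10}$. By Lemma~\ref{L:slow}~(i), for large $n$ it has positive probability that for all $t$, the processes started in $1_{(-\infty,n]}$ and $1_{[-n,\infty)}$ equal one on $(-\infty,\lambda t+R]$ and $[\lambda t-R,\infty)$, respectively. On this event the process started in $1_{[-n,n]}$ equals their minimum and never dies out.

Assume that $M$ does not halt, and let $Y^i$ be the process started in $H_i$. By Lemma~\ref{L:glue} and Proposition~\ref{P:speeds}, the process started in $1-H_i$ is $1-Y^i$. For $i<j$, the process started in $1_{[i,j)}$ is therefore at most $Y^j\wedge(1-Y^i)=Y^j-Y^i$. We show that $Y^i$ and $Y^j$ almost surely coalesce.

By translation invariance and telescoping, the expected number of sites where $Y^i_t$ and $Y^j_t$ differ is $j-i$ for all $t$. Each of the two processes is positive recurrent modulo translations. Together, these facts imply that the laws of the pair $(Y^i_t,Y^j_t)$, modulo simultaneous translations, are tight. Hence the pair almost surely visits some state infinitely often, up to translation. From any state, coalescence has positive probability. To see this, choose $n$ to the right of both fronts, and repeatedly apply the second map on $(-\infty,n)$ and the first map on $[n,\infty)$. After finitely many steps both processes equal $H_n$. It follows that they coalesce almost surely.
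\end{proof}

\subsection{Continuous time}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
A change of a single site is a special case of a step, so Lemmas~\ref{L:align} and~\ref{L:glue} and Proposition~\ref{P:truth} apply as they stand. The probabilistic arguments need the following changes.

In Lemma~\ref{L:slow}, the rightmost one jumps to the right, and the leftmost zero to the left, at rate at most $R$ and by at most $R$. By optional stopping, the largest displacement during a cycle has finite mean. This replaces the bound $R\tau+1$.

In the instability part of Theorem~\ref{T:edge}, the unperturbed process applies the identity where the perturbed one applies $\phi_0$. We have $q>0$ because with positive probability the only event near the origin during $[0,1]$ is an application of $\phi_0$ at $-1$. Blocks of zeros in $X_1$ are provided by blocks of sites that apply $\phi_0$, and no other map, during $[0,1]$. The stability part needs no change, since the definition of an open site confines the process to a box.

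In Proposition~\ref{P:speeds}, the estimate (\ref{drift}) holds for the generator applied to $V$. Finally, the histories of positive probability in that proposition and in the proof of Theorem~\ref{T:surv} can be carried out one site at a time. Simultaneous deletions are performed from left to right, and sites are kept fixed by not updating them. In stages 1--6 we let the first change occur before time $1$ and the last one after time $1$, so that the history ends at time $\tau$.
\end{proof}

\end{document}
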